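\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bS}{\mathbb S}
\newcommand{\rS}{\tilde{\mathbb S}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\ur}{{\underline r}}
\newcommand{\ut}{{\underline t}}

\begin{document}
\title[Sharp multiple disjunction]{Sharp multiple disjunction for Poincar\'e embeddings and for classical links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the multiple disjunction estimate for spaces of Poincar\'e embeddings with the connectivity predicted by Goodwillie and Klein, and without their restriction on codimensions. The estimate is optimal. It holds in all dimensions $n\ge3$, apart from the case of one-dimensional spines in dimension three, where we give a counterexample. For smooth embeddings that same case was the only one left open, and we prove it.
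\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We answer two questions left open by Goodwillie and Klein, one about Poincar\'e complexes and one about smooth manifolds. Both concern moving an embedding off several obstacles at once.

Let $Q_1,\dots,Q_r$, $r\ge1$, be disjoint compact submanifolds of a compact $n$-manifold $N$. For $S\subset\ur=\{1,\dots,r\}$ put $Q_S=\bigcup_{i\in S}Q_i$. Given another compact manifold $P$, the embedding spaces $E(P,N-Q_S)$ form an $r$-cube. The cube is $j$-cartesian if its first space maps to the homotopy limit of the others by a $j$-connected map. All embeddings are prescribed on a part $\partial_0P$ of the boundary, which goes to $\partial N$. Let $p$ and $q_i$ be the handle dimensions of $P$ and $Q_i$ relative to their parts in $\partial N$, and write
$$
\sigma_i=n-q_i-2,\qquad \sigma_S=\sum_{i\in S}\sigma_i,\qquad \sigma=\sigma_\ur .
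$$
Conjecture A of \cite{GK1} says that the cube is $(1-p+\sigma)$-cartesian. It was proved in \cite{GK2}, except when $n=3$ and $p=q_1=\dots=q_r=1$. We call this the \emph{classical case}.

The homotopy-theoretic input to \cite{GK2} is an analogue for Poincar\'e spaces. There $N$ is a Poincar\'e pair, and $(P;\partial_0P,\partial_1P)$ and $(Q_i;\partial_0Q_i,\partial_1Q_i)$ are Poincar\'e triads, all of formal dimension $n$. The $Q_i$ are disjointly Poincar\'e embedded in $N$, and $\partial_0P$ is embedded in $\partial N$ away from them. The numbers $p,q_i\ge0$ now bound homotopy spine dimensions: $(P,\partial_0P)$ is homotopically $p$-dimensional, $(P,\partial_1P)$ is $(n-p-1)$-connected, and likewise for $Q_i$. The space $E^h(P,N)$ of Poincar\'e embeddings is the homotopy fiber over $N$ of the map which glues $P$ to a Poincar\'e pair with the appropriate boundary. We use the definitions of \cite{GK1} throughout. In particular no finiteness is assumed.

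The main theorem of \cite{GK1} is that $E^h(P,N-Q_\bullet)$ is $(-p+\sigma)$-cartesian if $n-p$ and all the $n-q_i$ are at least three. Its authors expected the loss of one degree to be unnecessary. For manifolds they later recovered that degree, and weakened the hypothesis, using handle decompositions \cite{GK2}. To our knowledge the Poincar\'e estimate has not been improved. Our main result is the following.

\begin{bigthm}\label{main}
Let $n\ge3$. Outside the classical case, the cube of Poincar\'e embedding spaces $E^h(P,N-Q_\bullet)$ is $(1-p+\sigma)$-cartesian.
\end{bigthm}

Thus for $n\ge4$ there is no hypothesis on the codimensions. We deduce this from a comparison with the spaces $F(P,N-Q_S)$ of all maps fixed on $\partial_0P$.

\begin{bigthm}\label{EF}
If $p\le n-3$, then for arbitrary $q_i$ the $(r+1)$-cube
$$E^h(P,N-Q_\bullet)\to F(P,N-Q_\bullet)$$
is $(n-2p-2+\sigma)$-cartesian.
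\end{bigthm}

This number is one less than its smooth counterpart \cite[Theorem E]{GK2}, and we do not know whether it can be raised. Theorem \ref{main}, however, is best possible.

\begin{bigthm}\label{examples}
\begin{enumerate}
\item Whenever $p\le n-3$, all $q_i\le n-2$, and $1-p+\sigma\ge0$, there is an example in which $E^h(P,N-Q_\bullet)$ is not $(2-p+\sigma)$-cartesian.
\item The conclusion of Theorem \ref{main} is false in the classical case. In fact a lens space contains two Poincar\'e embedded solid tori which cannot be made disjoint.
\item The conclusion is also false for $n=2$, $r=2$, $p=q_1=q_2=0$.
\end{enumerate}
\end{bigthm}

By (2), the classical case of the smooth conjecture cannot be deduced from a Poincar\'e analogue. It is nevertheless true.

\begin{bigthm}\label{smooth}
In the classical case the cube of smooth embedding spaces $E(P,N-Q_\bullet)$ is $0$-cartesian. Hence Conjecture A of \cite{GK1} holds without exception.
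\end{bigthm}

The exception can therefore be deleted from all of Theorems A--E of \cite{GK2}, which are shown there to follow from the first. The closest earlier result is that of Kosanovi\'c \cite{Ko}. She proved, using gropes, that the embedding calculus invariants of long knots in an oriented $3$-manifold are surjective. That is the $0$-cartesianness of the punctured knot cubes, a special case of Theorem \ref{smooth} in the formulation of \cite[Theorem C]{GK2}.

Here are some remarks on the methods and their sources.

We keep from \cite{GK1} the subdivision of a cube into little cubes, and from \cite{GK2} the idea of reaching the sharp estimate through function spaces. The main new step is to compare the cube of complements with a cube of \emph{stable} complements, which Poincar\'e duality computes. Stable complements are a form of the fiberwise stable collapse maps used by Klein \cite{K2,K3}. The comparison rests on a realization theorem, which refines Klein's homology truncation \cite{K1,GK1} in the spirit of Berstein and Hilton \cite{BH}. It also uses a Freudenthal theorem for cubes, of a kind used by Dundas \cite{D}. A related comparison of matching objects with their stabilizations appears in Idrissi's recent work on configuration spaces \cite{I}.

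For Theorem \ref{smooth} we stratify a space of arcs by contact with one obstacle, in the manner of Vassiliev \cite{V}. The maps involved are only $0$-connected, so the Blakers--Massey theorem is too weak. We replace it by a gluing theorem, whose proof adapts Moore's argument that simplicial groups are Kan complexes \cite[Theorem 17.1]{M}.

Section 2 introduces complements and stable complements, and Section 3 proves the realization theorem. Section 4 outlines the proof of Theorems \ref{main} and \ref{EF}, which is carried out in Section 5. Section 6 proves Theorem \ref{examples}. Sections 7 and 8 prove Theorem \ref{smooth} and are independent of Sections 2--6. Conventions and the two Freudenthal lemmas are in the appendices.

\section{Spaces of Complements}

We use the language of $\infty$-categories \cite{L}, so limits, colimits and fibers are the homotopy invariant ones. The nerves in \cite{GK1} are the spaces of objects of the corresponding $\infty$-categories of factorizations. Questions of size are treated as they are there.

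A space $X$ over $Y$ amounts to a functor $y\mapsto X(y)$ from $Y$ to spaces. A spectrum over $Y$ is a functor from $Y$ to spectra, and $\hom$ denotes the spectrum of maps. For $j\colon Y\to Y'$, the left adjoint $j_!$ of restriction preserves connectivity. Write $\bS[X]$ for $y\mapsto\Sigma^\infty_+X(y)$, and $\bS[X,A]$ for the cofiber of $\bS[A]\to\bS[X]$. Thus $\bS[Y]$ is the constant sphere spectrum $\bS$.

Fix the data of Theorem \ref{EF}, allowing $r=0$ for the purpose of induction, and put
$$k=n-p-1\ge2.$$
We index cubes covariantly: $N_T$ is the complement of the $Q_i$ with $i\notin T$. So $N_T$ is obtained from $N_\emptyset$ by gluing in $Q_i$ along $\partial_1Q_i$ for each $i\in T$. The cube $N_\bullet$ is strongly cocartesian, and its edges in direction $i$ are $(\sigma_i+1)$-connected. Fix a map $f\in F(P,N_\emptyset)$.

Let $\partial_2N$ be the complement in $\partial N$ of $\partial_0P$ and the $\partial_0Q_i$. For $S\subset U\subset\ur$, form $D_S^U$ by attaching to $\partial_2N$ the space $\partial_0Q_i$ for $i\in S$, the space $Q_i$ for $i\in U-S$, and the space $\partial_1Q_i$ for $i\notin U$. Put
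$$
A_S^U=D_S^U\cup\partial_1P,\qquad B_S^U=D_S^U\cup P,\qquad W_S^U=D_S^U\cup\partial_0P .
$$
These are covariant in $U$ and contravariant in $S$, and they map compatibly to $N_U$. Note that $W_U^U=\partial N_U$. Let $e_U=\bS[P,\partial_1P]$, a spectrum over $N_U$.

\begin{defn}
Write $A=A_S^U$ and $B=B_S^U$. A \emph{complement} is a factorization $A\to C\to N_U$ such that $C\cup_AB\to N_U$ is an equivalence. A \emph{stable complement} is a factorization $\bS[A]\to c\to\bS$ of spectra over $N_U$ such that $c\cup_{\bS[A]}\bS[B]\to\bS$ is an equivalence.
\end{defn}

\begin{lem}\label{basic}
\begin{enumerate}
\item A stable complement is the same as a nullhomotopy of the connecting map $\bS[N_U,B]\to\Sigma e_U$. The fiber of $c\to\bS$ is naturally $\Sigma^{-1}e_U$.
\item A factorization $C$ is a complement if and only if every $C(x)$ is simply connected and $\bS[C]$ is a stable complement.
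\item Every map of complements, or of stable complements, is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
After dividing by $\bS[A]$, a stable complement is a splitting of the cofiber sequence $e_U\to\bS[N_U,A]\to\bS[N_U,B]$. This gives (1).

If $C$ is a complement, then $C\to N_U$ is a cobase change of $\partial_1P\to P$ and so is $k$-connected. Conversely, if $C(x)$ is simply connected then so is $C(x)\cup_{A(x)}B(x)$, because $A\to B$ is $2$-connected. This space is acyclic if $\bS[C]$ is a stable complement. That proves (2), and (3) follows from (1), (2) and Whitehead's theorem.
\end{proof}

Let $\cN_T$ be the Grothendieck construction of $U\mapsto N_U$ on the poset $\{U\supset T\}$. A functor from $\cN_T$ to spaces is a diagram $(C_U)_{U\supset T}$ over $N_\bullet$. For $S\subset T$, let $\cC_S^T$ be the space of such diagrams under $A_S^\bullet$ in which each $C_U$ is a complement. Define $\cL_S^T$ in the same way, using functors from $\cN_T$ to spectra and stable complements. Both are covariant in $S$ and in $T$, by restriction, and $\bS[-]$ gives a natural map
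$$\cC_S^T\to\cL_S^T .$$
By Lemma \ref{basic}(3), the map $C_T\cup_{A_S^T}A_S^U\to C_U$ is an equivalence. So a point of $\cC_S^T$ is determined by the single complement $C_T$, and enlarging $T$ has the effect of gluing in the $Q_i$. The same holds for $\cL_S^T$.

\begin{lem}\label{reduce}
Let $r\ge1$. If for every $f$ the cube $T\mapsto\cC_T^T$ is $j$-cartesian, then so is $E^h(P,N_\bullet)\to F(P,N_\bullet)$.
\end{lem}

\begin{proof}
It suffices to treat the cube of fibers over $f$. By \cite[\S2, \S7]{GK1}, this is the subcube of $T\mapsto\cC_T^T$ made of the components in which $C_T$ satisfies duality relative to $A_T^T$.

The last proposition of \cite[Appendix C]{GK1} says that $C$ satisfies duality if $P$, $Q_1$, $C\cup P$ and $C\cup Q_1$ do and $\partial_1P\to P$ is $2$-connected. Hence a point of $\cC_\emptyset^\emptyset$ lies in the subcube as soon as its image at $T=\{1\}$ does. So every total fiber of the subcube is a total fiber of the whole cube.
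\end{proof}

\begin{lem}\label{e}
For $x\in N_T$ and $V\subset\ur-T$, the cube of spectra $e_U(x)$, $T\subset U\subset T\cup V$, has $(k+1+\sigma_V)$-connective total fiber.
\end{lem}

\begin{proof}
By rule (C3) of Appendix B we may assume all $\sigma_i\ge0$. We have
$$
e_U(x)\simeq\colim_{y\in P}\ \epsilon(y)\wedge \Path_{N_U}(f(y),x)_+ ,
$$
where $\epsilon$ is $\bS[P,\partial_1P]$ formed over $P$. It is $(k+1)$-connective.

By the Blakers--Massey theorem a face of $N_\bullet$ with directions $V'\neq\emptyset$ is $(1+\sigma_{V'})$-cartesian, so the corresponding face of path spaces is $\sigma_{V'}$-cartesian. By the dual theorem the $V$-cube of path spaces is $(|V|-1+\sigma_V)$-cocartesian. Its suspension spectra therefore have $\sigma_V$-connective total fiber, a statement which is trivial for $V=\emptyset$. Now smash with $\epsilon(y)$ and take the colimit.
\end{proof}

\section{Stable Realization}

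Let $A\to M$ be a map of spaces over $Y$, and let $\bS[A]\to c\to\bS[M]$ be a factorization of the induced map.

\begin{defn}
A \emph{realization} of $c$ is a factorization $A\to X\to M$, with every $X(y)$ simply connected, together with an equivalence $\bS[X]\simeq c$ under $\bS[A]$ and over $\bS[M]$.
\end{defn}

\begin{thm}\label{realize}
Let $\mu\ge k\ge2$ and $d\ge2$. Suppose that every $M(y)$ is $k$-connective, that $c\to\bS[M]$ is $\mu$-connected, and that $c/\bS[A]$ has dimension $\le d$. Then the space of realizations is $(\mu+k-d)$-connective.
\end{thm}

\begin{proof}
We first show that a realization exists when $d\le\mu+k$. We may take $d=\mu+k$.

Factor $A\to M$ as a relative complex $A\to X$ of dimension $\le\mu$ followed by a $\mu$-connected map. By obstruction theory $\bS[X]\to\bS[M]$ lifts to $c$, relative to $\bS[A]$. The cofiber $K$ of the lift is $\mu$-connective. We shall kill $K$ by attaching cells of dimensions between $\mu$ and $d$. Throughout, $X\to M$ stays $\mu$-connected, so the spaces $X(y)$ stay $k$-connective.

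Let $u\in\pi_jK(y)$ with $\mu\le j\le d$. By Lemma \ref{freud}, its image in $\pi_j\bS[M,X](y)$ comes from $\pi_j(M(y),X(y))$. Use such a preimage to attach a $j$-cell, obtaining $X\to X'\to M$. Since $c$ is the pullback of $\bS[M]\to\bS[M,X]\leftarrow K$, the class $u$ extends the lift to $\bS[X']\to c$. The new $K$ is the cofiber of $u\colon y_!\bS^j\to K$. Any number of cells can be attached in this way at once.

Using cells of dimension $<d$, make $K$ $d$-connective. As $(X,A)$ has dimension $\le d-1$, the spectrum $K$ has dimension $\le d$. Choose a sum $G$ of spectra $y_!\bS^d$ and a map $G\to K$ which is onto on $\pi_d$. Its fiber is $d$-connective, so it has a section.

Let $G'$ be a countable sum of copies of $G$. By the Eilenberg swindle, $K\oplus G'\simeq G'$. Attaching $(d-1)$-cells with $u=0$, one for each summand of $G'$, replaces $K$ by $K\oplus G'$. Now $K$ is a sum of spectra $y_!\bS^d$, and attaching the corresponding $d$-cells makes it zero.

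It remains to show, for any $d\ge2$, that the space of paths between two realizations $X$ and $X'$ is $(\mu+k-d-1)$-connective. By Whitehead's theorem, $X'\to M$ is $\mu$-connected and every map of realizations is an equivalence. By adjunction, the space of maps of realizations is therefore the space of lifts in
$$
\xymatrix{A\ar[r]\ar[d]&X'\ar[d]\\ X\ar[r]&M\times_{\Theta M}\Theta X'.}
$$
Here the stabilization $\Theta$ of Appendix A is applied fiberwise over $Y$. The right map is $(\mu+k-1)$-connected by Lemma \ref{freud}. All coefficient systems on $X$ come from $Y$, so $A\to X$ is cohomologically, and hence homotopically, $d$-dimensional. The estimate follows.
\end{proof}

\section{Preview of the Main Proof}

Theorem \ref{EF} will follow from two statements.

\begin{prop}\label{stable}
For $r\ge1$, the cube $T\mapsto\cL_T^T$ is $(2k-n+1+\sigma)$-cartesian.
\end{prop}

\begin{prop}\label{compare}
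For $r\ge0$, the $(r+1)$-cube $T\mapsto(\cC_T^T\to\cL_T^T)$ is $(2k-n+\sigma)$-cartesian.
\end{prop}

When $r=1$, they concern the diagram
$$
\xymatrix{
\cC_\emptyset^\emptyset\ar[r]\ar[d]&\cC_\emptyset^{\{1\}}\ar[r]\ar[d]&\cC_{\{1\}}^{\{1\}}\ar[d]\\
\cL_\emptyset^\emptyset\ar[r]&\cL_\emptyset^{\{1\}}\ar[r]&\cL_{\{1\}}^{\{1\}}
}
$$
in which each row first glues in $Q_1$ and then forgets it. The method of \cite{GK1} estimates the two upper arrows separately. The first is only shown to be $(\sigma-p)$-connected, because a complement has relative cohomology in degree $n$.

We instead estimate the \emph{composite} of the lower row, using duality. We then estimate the two squares, the left one by realization and the right one by the Freudenthal theorem. The degree $n$ cohomology is still present. But the error made in stabilizing is quadratic in $P$, and this gains $k-1\ge1$ degrees.

\section{The Main Proof}

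Let $K_T=\bS[N_T,\partial N_T]$. It has dimension $\le n$ by duality. For $T\subset U$, with inclusion $j\colon N_T\to N_U$, there is a collapse map
$$\kappa\colon K_U\to\bS[N_U,W_T^U]\simeq j_!K_T .$$

\begin{lem}\label{duality}
For every bounded below spectrum $E$ over $N_T$, the map
$$\hom(K_T,E)\to\hom(K_U,j_!E),\qquad \phi\mapsto j_!\phi\circ\kappa,$$
is an equivalence.
\end{lem}

\begin{proof}
Both sides are exact in $E$ and lower connectivity by at most $n$. By the Postnikov tower we may therefore assume that $E$ is an $H\Z$-module.

Let $\omega$ be the orientation system of $N_U$. It restricts to that of $N_T$. The fundamental class of $N_T$ lies in $\pi_n\colim(K_T\wedge H\omega)$. Evaluating on it defines the cap product
$$
\hom(K_T,E)\to\Sigma^{-n}\colim_{N_T}(E\otimes\omega).
$$
This is an equivalence when $E$ is an ordinary coefficient system, by Poincar\'e duality. By the Postnikov tower again, it is an equivalence for all bounded below $H\Z$-modules. The same applies to $N_U$ and $j_!E$.

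The targets of the two cap products agree, by the projection formula. The collapse $\kappa$ takes fundamental class to fundamental class \cite[Appendix C]{GK1}. So the map in the lemma commutes with the two cap products.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Form the following mapping spectra in the category of functors on $\cN_T$:
\begin{align*}
H_T&=\hom(\bS[N_\bullet,B_T^\bullet],e_\bullet),\\
H'_T&=\hom(\bS[N_\bullet,W_T^\bullet],e_\bullet),\\
H''_T&=\hom(\bS[P,\partial_0P],e_\bullet).
\end{align*}
They are covariant in $T$. Since $B_T^U=W_T^U\cup_{\partial_0P}P$, they form a fiber sequence of cubes $H\to H'\to H''$. Each source is left Kan extended from $N_T$, so each mapping spectrum can be computed over $N_T$ alone.

Thus $H'_T=\hom(K_T,e_T)$. As $e_U=j_!e_T$, Lemma \ref{duality} shows that all edges of $H'$ are equivalences. Since $r\ge1$, the total fiber of $H'$ is zero.

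Also, $H''_T$ is the spectrum of sections of $f^*e_T$ over $P$ relative to $\partial_0P$. By Lemma \ref{e}, the total fiber of $H''$ is $(k+1+\sigma-p)$-connective. Hence that of $H$ is $(k+\sigma-p)$-connective, and $\Omega^\infty\Sigma H$ is $(k+\sigma-p+1)$-cartesian.

By Lemma \ref{basic}(1), $\cL_T^T$ is naturally the space of paths in $\Omega^\infty\Sigma H_T$ from the connecting map to zero. This cube of path spaces is $(k+\sigma-p)$-cartesian, and $k-p=2k-n+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
The two faces transverse to a direction $i$ are cubes of the same kind, with $\partial_1Q_i$ or $\partial_0Q_i$ absorbed into $\partial_2N$. By induction on $r$ and rule (C3), we may assume all $\sigma_i\ge0$. By Lemmas \ref{basic} and \ref{e}, the fibers $C_U(x)$ of any diagram of complements then satisfy the hypothesis of Lemma \ref{cubefreud}.

The poset of pairs $S\subset T$ subdivides the big cube into little cubes $V\mapsto(R\cap V,R\cup V)$, one for each $R\subset\ur$. By (C1) it suffices to prove the estimate for $\cC\to\cL$ on each little cube.

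If $i\in T-S$, then $A_S^T=A_{S\cup i}^T\cup_{\partial_0Q_i}Q_i$. The condition of being a complement does not involve $Q_i$. Hence the fiber of $\cC_S^T\to\cC_{S\cup i}^T$ over $C_\bullet$ is the space of sections of $x\mapsto C_T(x)$ over $Q_i$, relative to $\partial_0Q_i$. The fiber of $\cL_S^T\to\cL_{S\cup i}^T$ over $c_\bullet$ has the same description, with $C_T(x)$ replaced by the fiber of $\Omega^\infty c_T(x)\to\Omega^\infty\bS$ over $1$.

\smallskip
\emph{Case 1: $|R|\ge2$.} The fibers just described are unchanged when another element is added to $S$. So the little cubes for $\cC$ and for $\cL$ are both $\infty$-cartesian.

\smallskip
\emph{Case 2: $R=\{i\}$.} Fix $C_\bullet\in\cC_{\{i\}}^{\{i\}}$ and take fibers in direction $i$. The result is obtained by taking sections over $(Q_i,\partial_0Q_i)$ of the cubes
$$C_U(x)\to\Theta C_U(x),\qquad U\ni i .$$
These are $(2k-1+\sigma-\sigma_i)$-cartesian, by Lemma \ref{cubefreud}(3). Taking sections costs $q_i$, and leaves $2k-n+1+\sigma$.

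\smallskip
\emph{Case 3: $R=\emptyset$.} The categories $\cN_T$ with $T\ne\emptyset$ cover the part of $\cN_\emptyset$ where $U\neq\emptyset$, and $\cN_T\cap\cN_{T'}=\cN_{T\cup T'}$. So a point in the limit of the punctured $(r+1)$-cube consists of
\begin{itemize}
\item a diagram of complements $C_U$, for $U\ne\emptyset$;
\item a diagram of stable complements $c_U$, for all $U$;
\item an equivalence of diagrams $\bS[C_U]\simeq c_U$, for $U\neq\emptyset$.
\end{itemize}
We must show that the fiber $\Phi$ over this point is $(2k-n+\sigma)$-connective. For $x\in N_\emptyset$ put
$$M(x)=\lim_{U\ne\emptyset}C_U(x),\qquad m(x)=\lim_{U\ne\emptyset}c_U(x),$$
the second limit being formed in spectra over $\bS$. Write $A=A_\emptyset^\emptyset$ and $B=B_\emptyset^\emptyset$.

To extend a diagram to the vertex $\emptyset$ is to give an object mapping to the limit. By Lemma \ref{basic}(2), a point of $\Phi$ is therefore a factorization $A\to X\to M$ over $N_\emptyset$, with every $X(x)$ simply connected, together with an equivalence $\bS[X]\simeq c_\emptyset$ under $\bS[A]$ and over $m$. So $\Phi$ maps to the space $\Lambda$ of lifts in
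$$
\xymatrix{\bS[A]\ar[r]\ar[d]&\bS[M]\ar[d]\\ c_\emptyset\ar[r]&m,}
$$
and the fiber over a lift is the space of its realizations.

The cofiber of the left map is $\bS[N_\emptyset,B]$, which is the cofiber of $\bS[P,\partial_0P]\to K_\emptyset$. It has dimension $\le n$. By Lemma \ref{cubefreud}(2), each $M(x)$ is $k$-connective and the right map is $(2k+\sigma)$-connected. Hence $\Lambda$ is $(2k+\sigma-n)$-connective.

The bottom map is $(k+\sigma)$-connected, by Lemmas \ref{basic}(1) and \ref{e}. Hence so is every lift. Theorem \ref{realize}, with $\mu=k+\sigma$ and $d=n$, shows that the fibers of $\Phi\to\Lambda$ are $(2k+\sigma-n)$-connective too. This proves the claim about $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{EF} and \ref{main}]
By the two propositions and (C1), the cube $T\mapsto\cC_T^T$ is $(2k-n+\sigma)$-cartesian. Since $2k-n=n-2p-2$, Lemma \ref{reduce} gives Theorem \ref{EF}.

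The cube $N_\bullet$ is $(1+\sigma)$-cartesian, so $F(P,N_\bullet)$ is $(1-p+\sigma)$-cartesian. If $p\le n-3$ then $n-2p-2\ge1-p$, and Theorem \ref{main} follows by (C1).

In general, put $Q_{r+1}=P$ and $q_{r+1}=p$. By (C2), Theorem \ref{main} for all choices of $N$ and of the embedded $Q_1,\dots,Q_r$ says that the $(r+1)$-cube of spaces of interiors of \cite[\S7]{GK1} is
$$\Big(3-n+\sum_{i=1}^{r+1}(n-q_i-2)\Big)\text{-cartesian.}$$
This statement is symmetric in $Q_1,\dots,Q_{r+1}$. So it holds whenever some $q_i\le n-3$. If all $q_i\ge n-2$ and $n\ge3$, the displayed number is negative outside the classical case, and there is nothing to prove.
\end{proof}

\section{Examples}

We prove the three parts of Theorem \ref{examples} in turn.

\begin{proof}[Proof of (1)]
Let $N=D^n$, and let $P$ and the $Q_i$ be standard handles of indices $p$ and $q_i$, lying in disjoint half-balls. Then $F(P,N-Q_S)\simeq\Omega^p\bigvee_{i\in S}S^{\sigma_i+1}$.

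The maps in the cube of wedges collapse spheres and have compatible sections. So each homotopy group of its total fiber is the intersection of the kernels of the $r$ collapse maps. In degree $1+\sigma$ this contains the iterated Whitehead product of the $r$ spheres. That product is nontrivial, as one sees in the Pontryagin ring of the loop space, or in the free group if all the spheres are circles.

Thus, for $j=1-p+\sigma$, the total fiber of $F(P,N-Q_\bullet)$ has nontrivial $\pi_j$. By Theorem \ref{EF}, the total fiber of $E^h(P,N-Q_\bullet)$ maps to it by a $j$-connected map. So the latter has nontrivial $\pi_j$ as well.
\end{proof}

\begin{proof}[Proof of (2)]
The lens spaces $L_1=L(7,1)$ and $L_2=L(7,2)$ are homotopy equivalent but not simple homotopy equivalent \cite[Chapter V]{C}. Write $L_i=V_i\cup V_i'$ as a union of two solid tori. Take $N=L_1$, $Q_1=V_1$ and $P=V_2$, so that $p=q_1=1$. A homotopy equivalence $L_2\simeq L_1$ gives a point of $E^h(P,N)$.

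Suppose that its component meets the image of $E^h(P,N-Q_1)$. Then there is a Poincar\'e pair $(X,\partial V_1\amalg\partial V_2)$ with equivalences
$$X\cup V_2\simeq V_1'\ \text{ under }\partial V_1,\qquad X\cup V_1\simeq V_2'\ \text{ under }\partial V_2 .$$
The space $X$ is connected, because $\partial V_2\to V_2$ is $1$-connected. Put $V=V_1\amalg V_2$, $Y=X\cup V$ and $\pi=\pi_1Y$. We obtain equivalences $g_i\colon Y\to L_i$. We show that $g_2g_1^{-1}$ is simple, which is a contradiction.

The group $\pi_1X$ maps to $\Pi=\pi_1V_1'\times_\pi\pi_1V_2'$, and $\Pi\cong\Z^2$. By duality, $H^*(X,\partial X;-)$ commutes with filtered colimits and vanishes above degree $3$. Hence $C_*(X,\partial X;\Z\Pi)$ is equivalent to a finite complex of finitely generated projective modules \cite{Br}. Since $\tilde K_0(\Z\Pi)=0$ \cite{BHS}, it is equivalent to a finite based free complex $K$.

Let $K_i$ be the based cellular mapping cone, over $\Z\pi$, of a cellular approximation to $g_i|V\colon V\to L_i$. By excision, the equivalence
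$$K\otimes_{\Z\Pi}\Z\pi\simeq C_*(Y,V;\Z\pi)\simeq K_1$$
is induced from an equivalence over $\Z[\pi_1V_1']$. The latter goes from $K\otimes_{\Z\Pi}\Z[\pi_1V_1']$ to the cellular mapping cone of $\partial V_1\amalg V_2\to V_1'$. It is simple, because $\mathrm{Wh}(\Z)=0$. The same holds for $K_2$.

So $g_2g_1^{-1}$ is a map under $V$ which induces a simple equivalence $K_1\to K_2$. By additivity of torsion it is simple.
\end{proof}

\begin{proof}[Proof of (3)]
Take three disks in $S^2$. It suffices to show that the $3$-cube of spaces of interiors is not $1$-cartesian. The relevant components classify homotopy automorphisms, relative to the boundary, of a pair of pants, three annuli, three disks and $S^2$.

For the pair of pants the fundamental group is $\Z^3$, generated by the boundary twists. Each annulus gives $B\Z$, and each disk gives a point. So the limit $\Lambda$ of the punctured cube lies in a fiber sequence
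$$\Omega\Aut(S^2)\to\Lambda\to(B\Z)^3 .$$
The composite $\Z^3\to\pi_1\Lambda\to\Z^3$ is $(a,b,c)\mapsto(b+c,a+c,a+b)$, which is injective. The kernel of the second map is $\pi_2\Aut(S^2)$. This contains $\pi_4S^2\ne0$, by the evaluation fibration and the surjectivity of $\pi_3SO(3)\to\pi_3S^2$. Hence $\Z^3\to\pi_1\Lambda$ is not onto.
\end{proof}

\section{Full Maps of Cubes}

Consider cubes indexed covariantly by the subsets of $\ut$. For $T\ne\ut$ put $M_TX=\lim_{U\supsetneq T}X_U$.

\begin{defn}
A map $X\to Y$ of cubes is \emph{full} if for every $T\ne\ut$ the relative matching map $X_T\to Y_T\times_{M_TY}M_TX$ is onto on $\pi_0$.
\end{defn}

In other words, the map is $0$-cartesian on each back face of positive dimension. Finite and sequential composites of full maps are full. A map is full if each $X_T$ is the pullback $Y_T\times_{Y_\ut}X_\ut$.

Each relative matching map is a map over $X_\ut$. So $X\to Y$ is full if and only if, for one point $x$ in each component of $X_\ut$, the map from the cube of fibers of $X$ over $x$ to the cube of fibers of $Y$ over the image of $x$ is full. We call this the \emph{fiberwise test}.

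\begin{thm}\label{gluing}
If $A\to B$ and $A\to C$ are full, then $B\to B\cup_AC$ is full.
\end{thm}

We first treat graphs. Maps of graphs take edges to edges. For a graph $\Gamma$, let $V$, $H$ and $G$ be the sets of vertices, of oriented edges, and of morphisms in the fundamental groupoid. Both $H$ and $G$ map to $V$ by taking the origin.

\begin{lem}\label{trees}
For a cube of graphs, if the map $H\to V$ of cubes of sets is full, then so is $G\to V$.
\end{lem}

\begin{proof}
It suffices to treat $T=\emptyset$. We are given a vertex $v$ of $\Gamma_\emptyset$ and compatible classes $g_U\in G_U$, $U\neq\emptyset$, starting at the images of $v$. We seek a common lift starting at $v$.

Suppose that $g_{\{j\}}$ is an identity for all $j<i$. We shall find $g\in G_\emptyset$, starting at $v$, whose image is $g_{\{j\}}$ for all $j\le i$. One can then replace $v$ by the end of $g$, cancel $g$ from each $g_U$, and continue with $i+1$. The product of the successive classes $g$ is the required lift.

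Represent $g_{\{i\}}$ by an edge path $\alpha$. For $U\ni i$, lift the image of $\alpha$ to the universal cover of $\Gamma_U$, based at the image of $v$. Let $\tau_U$ be the finite rooted tree that it traces out. These trees form a diagram, with compatible maps $\phi_U\colon\tau_U\to\Gamma_U$. For $U\not\ni i$ put $\tau_U=\tau_{U\cup i}$.

We extend $\phi$ to a map of cubes, by descending induction on $U\not\ni i$. Send the root of $\tau_U$ to the image of $v$, and work outward one edge at a time. The origin of the next edge has already been mapped, and the edge has compatible images in the $\Gamma_{U'}$ for $U'\supsetneq U$. Fullness of $H\to V$ supplies an image in $\Gamma_U$.

Let $g$ be the class of the image under $\phi_\emptyset$ of the lifted path in $\tau_\emptyset=\tau_{\{i\}}$. It maps to $g_{\{i\}}$. For $j<i$, its image in $\Gamma_{\{j\}}$ comes from a path in the tree $\tau_{\{j\}}=\tau_{\{i,j\}}$. That path is closed, because $g_{\{i,j\}}$ is an identity. So the image is an identity.
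\end{proof}

\begin{proof}[Proof of Theorem \ref{gluing}]
Represent the cubes by simplicial sets, with $B$ and $C$ injectively fibrant and $A\to B\times C$ an injective fibration. The strict relative matching maps of $A\to B$ and $A\to C$ are then Kan fibrations. For $T\neq\ut$ they are onto on vertices.

In each simplicial degree, the double mapping cylinder $D$ is a cube of graphs, with $V=B\amalg C$ and $H=A\amalg A$. The degreewise fundamental groupoids give a map $G\to V$ of cubes of simplicial sets. We claim that its relative matching maps are also Kan fibrations, and are onto on vertices for $T\ne\ut$.

Fix a vertex of $\Delta^q$, $q\ge0$. The faces containing it form a $q$-cube. Evaluating on these faces gives a $(t+q)$-cube of graphs. Consider its relative matching map at $(T,F)$. If the face $F$ has positive dimension, surjectivity is the filling of the horn of $F$ at the chosen vertex, for the relative matching map at $T$. If $F$ is the vertex itself, it is surjectivity on vertices. So the hypothesis of Lemma \ref{trees} holds, and its conclusion is the claim.

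Thus $G\to V$ is an injective fibration and is full. In particular each $G_T\to V_T$ is a Kan fibration, so the nerve of $G_T$ is a groupoid object in spaces. Its realization is $D_T$, because graphs are aspherical. Groupoid objects in spaces are effective \cite[\S6.1]{L}, so $G\simeq V\times_DV$.

Each $V_T\to D_T$ is onto on $\pi_0$. Hence the cube of fibers of $V\to D$ over any point of $D_T$ is a cube of fibers of $G\to V$. By (C2), $V\to D$ is full. So is its summand $B\to D$.
\end{proof}

\section{The Smooth Proof}

We prove Theorem \ref{smooth} by induction on $r$. The case $r=1$ is general position. By the reductions in \cite[\S1]{GK2}, and the nonclassical cases proved there, we may assume that $P=[0,1]$ and that the $Q_i$ are neatly embedded arcs. For the purpose of embedding spaces we do not distinguish the complement of a graph from the complement of its regular neighborhood.

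\smallskip
\emph{Step One: moving the obstacles.} Put $Q=Q_r$ and $t=r-1$. For $T\subset\ut$, let $O_T$ be the union of the $Q_i$ with $i\in\ut-T$. For $M\subset N$ containing the endpoints of these arcs, let $\cO(M)$ be the $t$-cube $T\mapsto E(O_T,M)$. Its last space is a point. The inductive hypothesis implies:
\begin{equation}\label{arc}
\cO(M-h)\to\cO(M)\ \text{ is full for every neat arc }h\subset M.
\end{equation}
Here $h$ is to avoid the endpoints of the obstacles. Indeed, by (C2) the hypothesis says that $E(h\amalg O_\bullet,M)\to E(O_\bullet,M)$ is full. Equivalently, the map to $E(h,M)\times E(O_\bullet,M)$ is full. Now apply the fiberwise test.

Let $X=E(P,N)$ and $Y=E(P,N-Q)$. For a subspace $Z\subset X$ define a cube $\tilde Z$, with last space $Z$, by
$$
\tilde Z_T=\{(\gamma,e)\in Z\times E(O_T,N-Q) : \gamma(P)\cap e(O_T)=\emptyset\}.
$$
We shall prove that $\tilde Y\to\tilde X$ is full. This suffices. Both cubes fiber over $\cO(N-Q)$, and the map of fibers over the given obstacles is the $r$-cube $E(P,N-Q_\bullet)$. That cube is then $0$-cartesian, by (C1) and (C2).

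\smallskip
\emph{Step Two: strata.} Choose a tube $\mathbb C\times Q$ about $Q$, away from the endpoints of $P$, with coordinates $(w,z)$. An arc $\gamma$ has \emph{type} $(m_1,\dots,m_l)$ if it meets $Q$ exactly at parameters $s_1<\dots<s_l$, and $w\gamma$ vanishes there to the finite orders $m_i$. Put $u_i=(w\gamma)^{(m_i)}(s_i)\neq0$.

Contact of order at least $m$ is a condition of codimension $2m-1$. By jet transversality, deleting the arcs which have a contact of infinite order does not change the weak homotopy type of any $\tilde X_T$.

Order the types by increasing $\sum m_i$, then by decreasing $l$, and break ties arbitrarily. By Rolle's theorem, applied to the component of $w$ along $u_i$, an arc near $\gamma$ has the same type or an earlier one. So the arcs of the first $j$ types form an open set $X^j$, and $X^1=Y$.

Assume inductively that $\tilde Y\to\tilde X^j$ is full. It suffices to prove that $\tilde X^j\to\tilde X^{j+1}$ is full. Let $Z=X^{j+1}-X^j$, the set of arcs of one type $(m_1,\dots,m_l)$.

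Near a contact of order $m\ge2$, an arc is the graph of $w=(z-z_0)^mg(z)$ with $g(z_0)\ne0$. The coordinates $(w/g(z),z-z_0)$ put it in a standard form, and they depend continuously on $\gamma\in Z$. Contacts of order one can likewise be straightened. Together with ordinary isotopy extension, this shows that nearby arcs in $Z$ have images related by diffeomorphisms of $(N,Q)$, fixed on $\partial N$, which can be chosen continuously. Hence $\tilde Z\to Z$ is a cube of fiber bundles, with fiber $\cO(N-Q-\gamma)$ over $\gamma$. The same is true of $\tilde Y\to Y$.

\smallskip
\emph{Step Three: a tubular neighborhood.} Let $\nu$ be the following vector bundle over $Z$. Its fiber at $\gamma$ consists of the tuples $a=(a_i)$ of complex polynomials in $s-s_i$, with $\deg a_i<m_i$, such that $a_i^{(m_i-1)}$ is orthogonal to $u_i$ in $\mathbb C=\mathbb R^2$. Let $\hat a$ be the polynomial of degree less than $\sum(m_i+1)$ whose $m_i$-jet at $s_i$ is $a_i$ for every $i$.

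Choose a smooth family of diffeomorphisms $\theta_c$ of $N$, for small $c\in\mathbb C$, with $\theta_0$ the identity. They are to be supported in the tube and to equal $(w,z)\mapsto(w+c,z)$ near $Q$. For small $a$, define an arc by
$$\exp(\gamma,a)(s)=\theta_{\hat a(s)}\gamma(s).$$

This map is a local homeomorphism along the zero section. Indeed, given an arc $\delta$ near $\gamma$, let $s_i$ be the nearby nondegenerate minimum of $|(w\delta)^{(m_i-1)}|^2$. Let $a_i$ be the Taylor polynomial of $w\delta$ there of degree $m_i-1$. Then $s\mapsto\theta_{\hat a(s)}^{-1}\delta(s)$ lies in $Z$, and this construction is a continuous local inverse. Since $X$ is metrizable, $\exp$ identifies some open disk bundle in $\nu$ with a neighborhood $W\subset X^{j+1}$ of $Z$.

Let $\mathcal W_T\subset\tilde W_T$ be the open set of pairs $(\exp(\gamma,a),e)$ such that $\exp(\gamma,\lambda a)$ misses $e(O_T)$ for all $\lambda\in[0,1]$. Put $\mathcal A=\mathcal W-\tilde Z$. Then $\tilde X^{j+1}$ is the union of the open subcubes $\tilde X^j$ and $\mathcal W$, which meet in $\mathcal A$. So it is their homotopy pushout.

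Radial shrinking shows that $\mathcal W\simeq\tilde Z$ and $\mathcal A\simeq\tilde Z\times_Z(W-Z)$. Hence $\mathcal A\to\mathcal W$ is full. By Theorem \ref{gluing}, it remains to prove that $\mathcal A\to\tilde X^j$ is full.

\smallskip
\emph{Step Four: the attaching map.} We use the fiberwise test. Fix $\gamma\in Z$. Choose disjoint round balls centered at its contact points. Take them so small that, on each strand of $\gamma(P)$ or $Q$ inside a ball, the squared distance from the center has positive second derivative. Adding thin tubes along the rest of $\gamma(P)\cup Q$ gives a regular neighborhood $R$ of this graph.

Let $\delta=\exp(\gamma,a)$, where each $a_i$ is a very small nonzero constant orthogonal to $u_i$. Every component of $W-Z$ contains an arc of this form. For the fibers of $W-Z\to Z$ are connected unless $\nu$ has rank one, and in that case both signs of $a_1$ are allowed. Near $s_i$ we have
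$$
w\delta(s)=a_i+\big(u_i+O(|s-s_i|)\big)(s-s_i)^{m_i}/m_i! ,
$$
uniformly in $a$. The component along $u_i$ vanishes only at $s_i$, where the value is $a_i\neq0$. So $\delta\in Y$.

For small $a$, all the arcs $\exp(\gamma,\lambda a)$ lie inside $R$. So $\{\delta\}\times\cO(N-R)$ is contained in $\mathcal A$. By Steps Two and Three it is the cube of homotopy fibers of $\mathcal A$ over $\delta$, since $\cO(N-R)\simeq\cO(N-Q-\gamma)$. Its map to the cube of homotopy fibers of $\tilde X^j$ factors as
$$
\cO(N-R)\longrightarrow\cO(N-Q-\delta)\longrightarrow\operatorname{fiber}_\delta(\tilde X^j\to X^j).
$$
The second map is full, because $\tilde Y\to\tilde X^j$ is.

In each ball, $\delta$ and $Q$ form a tangle of two strands, and the squared distance from the center has a single critical point on each strand. Such a tangle is trivial. So the ball is a regular neighborhood of the two strands together with one arc joining them. Outside the balls, $\delta$ and $Q$ are cores of the tubes. Thus $N-R$ is obtained from $N-Q-\delta$ by deleting $l$ neat arcs, and the first map is full by \eqref{arc}. This completes the proof of Theorem \ref{smooth}. \qed

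\section{Appendix A: Dimension and Connectivity}

A space or spectrum is \emph{$j$-connective} if it is $(j-1)$-connected. For spaces, $0$-connective means nonempty, and the condition is vacuous for $j<0$. A map is $j$-connected if its fibers are $j$-connective. For spectra over $Y$ these conditions are imposed at every point.

We use two facts from \cite[Appendix A]{GK1}. The lifts of a homotopically $d$-dimensional map against a $j$-connected map form a $(j-d)$-connective space. For $d\ge2$, a map whose relative cohomology vanishes above degree $d$, for all coefficient systems, is homotopically $d$-dimensional.

A bounded below spectrum $K$ over $Y$ has \emph{dimension $\le d$} if $\pi_0\hom(K,\Sigma^iHG)=0$ for all $i>d$ and all coefficient systems $G$. The Postnikov tower then shows that $\hom(K,E)$ is $(j-d)$-connective whenever $E$ is $j$-connective. So the lifting estimate also holds for a map of spectra whose cofiber has dimension $\le d$.

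For a space $X$, let $\rS X$ be the fiber of $\Sigma^\infty_+X\to\bS$. Let $\Theta X$ be the fiber of $\Omega^\infty\Sigma^\infty_+X\to\Omega^\infty\bS$ over $1$. If $X$ is based, these are $\Sigma^\infty X$ and $\Omega^\infty\Sigma^\infty X$.

\begin{lem}\label{freud}
Let $\mu\ge k\ge2$. If $X\to Y$ is a $\mu$-connected map of $k$-connective spaces, then $X\to Y\times_{\Theta Y}\Theta X$ is $(\mu+k-1)$-connected.
\end{lem}

\begin{proof}
The map of fibers over a point of $Y$ is the composite
$$\operatorname{fiber}(X\to Y)\to\Omega(Y/X)\to\Omega\Theta(Y/X).$$
The first map is $(\mu+k-1)$-connected by the Blakers--Massey theorem. The second is $2\mu$-connected by Freudenthal's theorem.
\end{proof}

\section{Appendix B: Cubical Diagrams}

The following rules for cubes of spaces or spectra are in \cite[\S1]{G}.
\begin{itemize}
\item[(C1)] If $Y$ and $X\to Y$ are $j$-cartesian, so is $X$. If $X$ is $j$-cartesian and $Y$ is $(j+1)$-cartesian, then $X\to Y$ is $j$-cartesian. A composite of $j$-cartesian maps of cubes is $j$-cartesian.
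\item[(C2)] A map $X\to Y$ of cubes of spaces is $j$-cartesian if and only if the cube of fibers over each point of $Y_\emptyset$ is.
\end{itemize}
A consequence of (C1) lets us discard directions with $\sigma_i<0$.
\begin{itemize}
\item[(C3)] If $\sigma_i<0$ and the two faces transverse to direction $i$ are $(j-\sigma_i)$-cartesian, then the cube is $j$-cartesian.
\end{itemize}

We also use the Blakers--Massey theorem and its dual \cite[Theorems 2.5, 2.6]{G}. Let numbers $k_V$ be given for $\emptyset\ne V\subset\ur$, nondecreasing in $V$. Let $\beta$ be the minimum of $\sum_\alpha k_{V_\alpha}$ over all partitions $\{V_\alpha\}$ of $\ur$. If each front face with directions $V$ is $k_V$-cocartesian, then the cube is $(1-r+\beta)$-cartesian. If each back face with directions $V$ is $k_V$-cartesian, then the cube is $(r-1+\beta)$-cocartesian.

For an $r$-cube of spectra, the total cofiber is the $r$-fold suspension of the total fiber.

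\begin{lem}\label{cubefreud}
Let $k\ge2$ and $\sigma_1,\dots,\sigma_r\ge0$. Let $F$ be an $r$-cube of simply connected spaces, possibly with its initial vertex omitted. Suppose that every face of $\rS F$, vertices included, has $(k+\sigma_V)$-connective total fiber, where $V$ is its set of directions. Put $M=\lim_{T\ne\emptyset}F_T$. Then:
\begin{enumerate}
\item Every face of $F$ with directions $V$ is $(k+\sigma_V)$-cartesian.
\item $M$ is $k$-connective, and $\rS M\to\lim_{T\neq\emptyset}\rS F_T$ is $(2k+\sigma)$-connected.
\item If $F_\emptyset$ is present, then $F\to\Theta F$ is $(2k-1+\sigma)$-cartesian.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hurewicz theorem, the spaces $F_T$ are $k$-connective and a face with directions $V\neq\emptyset$ is $(k+\sigma_V+|V|-1)$-cocartesian. The Blakers--Massey theorem gives (1), the worst partition being the one with a single part.

The map $M\to *$ is a composite of base changes of the maps $F_T\to\lim_{U\supsetneq T}F_U$, $T\ne\emptyset$. These are $k$-connected by (1), so $M$ is $k$-connective. The rest of (2) is trivial for $r\le1$. For $r\ge2$, put $M$ at the initial vertex to make an $\infty$-cartesian cube. In the dual theorem the worst partition now has two parts, so this cube is $(r-1+2k+\sigma)$-cocartesian. Its suspension spectra therefore have $(2k+\sigma)$-connective total fiber.

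For (3), put $\Lambda=\lim_{T\ne\emptyset}\Theta F_T$ and consider
$$
F_\emptyset\to M\times_{\Theta M}\Theta F_\emptyset\to M\times_\Lambda\Theta F_\emptyset .
$$
The first map is $(2k-1+\sigma)$-connected by Lemma \ref{freud}, with $\mu=k+\sigma$. The second is a base change of the diagonal $\Theta M\to\Theta M\times_\Lambda\Theta M$, which is $(2k-1+\sigma)$-connected by (2).
\end{proof}

\begin{thebibliography}{BHS}

\bibitem[BHS]{BHS} Bass, H., Heller, A., Swan, R.G.: The Whitehead group of a polynomial extension. \emph{Publ. Math. IH\'ES} \textbf{22} (1964), 61--79.

\bibitem[BH]{BH} Berstein, I., Hilton, P.J.: On suspensions and comultiplications. \emph{Topology} \textbf{2} (1963), 73--82.

\bibitem[Br]{Br} Brown, K.S.: Homological criteria for finiteness. \emph{Comment. Math. Helv.} \textbf{50} (1975), 129--135.

\bibitem[C]{C} Cohen, M.M.: \emph{A Course in Simple-Homotopy Theory}. Springer, 1973.

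\bibitem[D]{D} Dundas, B.I.: Relative $K$-theory and topological cyclic homology. \emph{Acta Math.} \textbf{179} (1997), 223--242.

\bibitem[G]{G} Goodwillie, T.G.: Calculus II: Analytic functors. \emph{$K$-Theory} \textbf{5} (1991/92), 295--332.

\bibitem[GK1]{GK1} Goodwillie, T.G., Klein, J.R.: Multiple disjunction for spaces of Poincar\'e embeddings. \emph{J. Topol.} \textbf{1} (2008), 761--803. arXiv:0801.3980.

\bibitem[GK2]{GK2} Goodwillie, T.G., Klein, J.R.: Multiple disjunction for spaces of smooth embeddings. \emph{J. Topol.} \textbf{8} (2015), 651--674. arXiv:1407.6787.

\bibitem[I]{I} Idrissi, N.: Homotopy invariance of configuration spaces I: Highly connected manifolds. arXiv:2612.11876.

\bibitem[K1]{K1} Klein, J.R.: Poincar\'e duality embeddings and fiberwise homotopy theory. \emph{Topology} \textbf{38} (1999), 597--620.

\bibitem[K2]{K2} Klein, J.R.: Embedding, compression and fiberwise homotopy theory. \emph{Algebr. Geom. Topol.} \textbf{2} (2002), 311--336.

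\bibitem[K3]{K3} Klein, J.R.: Embedding, compression, and the relative Hopf invariant. arXiv:2602.19266.

\bibitem[Ko]{Ko} Kosanovi\'c, D.: Embedding calculus and grope cobordism of knots. arXiv:2010.05120.

\bibitem[L]{L} Lurie, J.: \emph{Higher Topos Theory}. Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem[M]{M} May, J.P.: \emph{Simplicial Objects in Algebraic Topology}. Van Nostrand, 1967.

\bibitem[V]{V} Vassiliev, V.A.: Cohomology of knot spaces. \emph{Theory of Singularities and its Applications}, Adv. Soviet Math. 1, Amer. Math. Soc., 1990, 23--69.

\end{thebibliography}
\end{document}
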